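\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KO}{\mathcal K_{\mathcal O}}
\newcommand{\KX}{\mathcal K_{\times}}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{Knot Graphs Are Not Homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gordian graph is not homogeneous, answering a question of Jabuka, Liu and Moore. The failure persists at every scale and for every local unknotting operation: the associated graph of knots is not quasi-isometric to any homogeneous metric space, and it satisfies no coarse isoperimetric inequality. The same holds for Thurston's big Dehn surgery graph. For crossing changes we show moreover that every isometry takes the unknot to a knot with trivial Alexander polynomial. Finally, we show that the Gordian complex is not simply connected.
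\end{abstract}

\maketitle

\section{Introduction}

An unknotting operation $\mathcal O$ turns the set of unoriented knots in $S^3$ into a connected graph $\KO$, in which two knots are adjacent if they differ by one $\mathcal O$-move. The crossing change gives the Gordian graph $\KX$. Suppose that we erase the names of the vertices. Can the bare graph tell any two knots apart? It cannot if it is \emph{homogeneous}, that is, if its isometries act transitively on the vertices. Jabuka, Liu and Moore proved that the analogous graph of concordance classes is always homogeneous, and they asked which knot graphs share this property \cite[Section 5.4]{JLM}.

We answer this for the graphs $\KO$ of all \emph{local} unknotting operations (Definition \ref{def:local}). These include every unknotting operation given by finitely many tangle replacements, such as the crossing change, the $H(n)$-moves, the $\Delta$-move and Murakami's $\#$-move. Our argument also applies to Thurston's \emph{big Dehn surgery graph} $\mathcal B$, whose vertices are the closed connected orientable 3-manifolds and whose edges are Dehn surgeries on knots \cite{HW}.

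\begin{theorem}\label{thm:coarse}
Let $\mathcal O$ be a local unknotting operation. Then $\KO$ is not homogeneous, and it is not quasi-isometric to any homogeneous metric space. The same is true of $\mathcal B$.
\end{theorem}

In particular, $\KO$ is not quasi-isometric to its concordance graph, to a Banach space, or to any group with a left-invariant metric.

Theorem \ref{thm:coarse} does not name a knot that can be told apart from the unknot $U$. For crossing changes, every knot with nontrivial Alexander polynomial will do.

\begin{theorem}\label{thm:alex}
Every isometry of the Gordian graph takes the unknot to a knot with trivial Alexander polynomial.
\end{theorem}

Let $u$ be the unknotting number. The algebraic unknotting number $u_a(K)$ is the Gordian distance from $K$ to the set of knots with trivial Alexander polynomial; see \cite{Saeki}.

\begin{corollary}\label{cor:ua}
Every isometry $\phi$ of the Gordian graph satisfies $u(\phi(K))\ge u_a(K)$ for all knots $K$. In particular, the torus knots $T(2,2k+1)$, $k\ge0$, lie in pairwise distinct orbits.
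\end{corollary}

We do not prove that every isometry fixes the unknot; see Question \ref{q:fix}.

The main theorem of \cite{JLM} states that $\KX$ and the graphs $\mathcal K_{H(n)}$ are not Gromov hyperbolic, and \cite{HW} proves the same for $\mathcal B$. Hyperbolicity amounts to a linear isoperimetric inequality. The construction behind Theorem \ref{thm:coarse} rules out an isoperimetric inequality of any growth.

\begin{theorem}\label{thm:iso}
Let $\mathcal O$ be a local unknotting operation. Then $\KO$ satisfies no coarse isoperimetric inequality. In particular, it is neither Gromov hyperbolic nor quasi-isometric to a $\mathrm{CAT}(0)$ space. The same is true of $\mathcal B$.
\end{theorem}

This covers the $\Delta$-move, for which the question of hyperbolicity was raised by Ichihara and Jong \cite[Question 5.6]{IJ}.

Previous work on the global geometry of $\KX$ concerns its subspaces and its ends. Gambaudo and Ghys \cite{GG} embedded every lattice $\Z^d$ quasi-isometrically, March\'e \cite{Marche} embedded a tree of infinite valence, and Miller \cite{Miller1} showed that there is one end. The known local results \cite{HU,Baader,Miller2} hold equally at every vertex. For instance, by \cite[Theorem 1]{Miller2} the link of each vertex is connected and has diameter at most two, so these properties of links cannot distinguish knots. Closest to our subject are the results of Nakanishi \cite{Nakanishi} and Nakanishi--Ohyama \cite{NO}, for crossing changes and pass moves respectively. They find knots that have the same Alexander invariants, but whose neighbors realize different sets of Alexander invariants. This restricts the isometries that preserve those invariants. We make no such assumption.

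Our strategy is to exploit the one feature that visibly sets the unknot apart: it is the unit for connected sum. A configuration of knots through $U$ can therefore be carried along any path that starts at $U$, without being stretched. The same operation makes the concordance graph homogeneous in \cite{JLM}. We construct configurations through other knots that cannot be carried in this way. To obstruct the motion we follow characters on branched covers, each labeled by a twisted Betti number. That such labels survive on a subspace of small codimension is an idea familiar from Casson--Gordon theory \cite{CG,Gilmer}. We prescribe the labels by satellite operations, as in \cite{Litherland,CFT}, until they determine the characters up to a chosen symmetry. Closed paths in the graph then acquire a monodromy.

Our last result is independent of this machinery. The \emph{Gordian complex} of Hirasawa and Uchida \cite{HU} has a simplex for each finite complete subgraph of $\KX$. Miller \cite{Miller2} recently proved that it is an $\mathbb R^\infty$-manifold. It turns out not to be $\mathbb R^\infty$.

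\begin{theorem}\label{thm:pi1}
The fundamental group of the Gordian complex retracts onto a free group of infinite rank.
\end{theorem}

\subsection{Organization}
Section \ref{sec:background} fixes our conventions on knot graphs and isoperimetric inequalities, defines the labels, and computes them for satellites. In Section \ref{sec:loops} we construct loops in $\KO$ and $\mathcal B$ that can be neither filled nor moved efficiently. Section \ref{sec:translations} shows that a translation of the Gordian graph cannot remove a root of the Alexander polynomial; it does not depend on Section \ref{sec:loops}. Section \ref{sec:proofs} contains the proofs of the results stated above.

\section{Background Material}\label{sec:background}

Sections \ref{sub:graphs} and \ref{sub:diagrams} concern the metric spaces that we study. Sections \ref{sub:labels} and \ref{sub:infection} introduce the invariants used in both of our constructions.

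\subsection{Knot graphs}\label{sub:graphs}
A \emph{tangle} $(B,t)$ is a 3-ball with a nonempty finite set of disjoint properly embedded arcs. A \emph{move} is a pair of tangles $(B,t)$, $(B,t')$ with the same endpoints, either both unoriented or both oriented compatibly at the endpoints. Two knots differ by this move if they have representatives that agree outside a copy of $B$ and meet it in $t$ and $t'$.

\begin{definition}\label{def:local}
A set $\mathcal O$ of moves is a \emph{local unknotting operation} if the graph $\KO$ is connected and the tangles in $\mathcal O$ fall into finitely many homeomorphism types of pairs.
\end{definition}

For the examples named in the introduction, see \cite{HNT,MN,Murakami}. The homeomorphisms need not fix the boundary, so the set of all rational tangle replacements is a further example. We regard a connected graph as the metric space formed by its vertices with the path metric $d$.

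Connected sums require orientations. For oriented knots, let $d^+$ be the distance obtained by insisting that each move preserve the orientation of at least one arc outside its ball. It is unchanged when both knots are reversed. If $x$ is oriented, then any knot $y$ has an orientation with $d^+(x,y)=d(x,y)$. Tying a knot $z$ into the distinguished arc of each move gives
\begin{equation}\label{eq:sum}
d(x\#z,\,y\#z)\le d^+(x,y).
\end{equation}
The same statements hold in $\mathcal B$, with oriented manifolds in place of oriented knots and $S^3$ in place of $U$.

\subsection{Diagrams and isoperimetric inequalities}\label{sub:diagrams}
Let $G$ be a connected graph and let $C\ge1$ be an integer. A \emph{$C$-diagram} in $G$ is a finite connected 2-complex $\X$, all of whose faces have at most four sides, with a map from the vertices of $\X$ to those of $G$ that sends the ends of each edge to points at distance at most $C$. An edge path of $\X$ \emph{traces} an edge path of $G$ if its sequence of vertices maps to that of the latter.

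The graph $G$ satisfies a \emph{coarse isoperimetric inequality} if there are $C$ and a function $A\colon\mathbb N\to\mathbb N$ with the following property. Every closed edge path of length $\ell\ge3$ is traced by the boundary of a $C$-diagram which is a disk with at most $A(\ell)$ faces. This holds with $A$ linear if $G$ is hyperbolic, and with $A$ quadratic if $G$ is quasi-isometric to a $\mathrm{CAT}(0)$ space \cite[Chapter III.H.2]{BH}.

\subsection{Characters and their labels}\label{sub:labels}
Fix an odd prime $p$. Homology and cohomology have coefficients in $\F_p$ unless indicated otherwise. Let $\Bbbk$ be an algebraic closure of $\F_2$, and fix a primitive $p$-th root of unity $\zeta\in\Bbbk$. A class $\chi\in H^1(Y)$ on a compact manifold $Y$ defines a rank one local system $\Bbbk_\chi$ with holonomy $\zeta^\chi$. The \emph{label} of $\chi$ is
\[
b(\chi)=\dim_\Bbbk H^1(Y;\Bbbk_\chi).
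\]

\begin{lemma}\label{lem:replace}
Let $Y=X\cup Z$ and $Y'=X\cup Z'$ be closed connected 3-manifolds, each split along the connected surface $\partial X$. Suppose that $\pi_1Z$ and $\pi_1Z'$ are each generated by $c$ elements. Let $W\subset H^1(Y)$ and $W'\subset H^1(Y')$ consist of the classes that vanish on $Z$ and on $Z'$ respectively. Then there is a natural isomorphism $W\to W'$, and it changes labels by at most $c$.
\end{lemma}

\begin{proof}
Let $\pi=\pi_1(X/\partial X)$. Then $\pi=\pi_1Y/\mathcal N$, where $\mathcal N$ is the normal closure of the image of $\pi_1Z$, and likewise for $Y'$. Thus $W$ and $W'$ are both identified with $\operatorname{Hom}(\pi,\F_p)$. For $\chi$ in this space we have the inflation-restriction sequence
\[
0\to H^1(\pi;\Bbbk_\chi)\to H^1(Y;\Bbbk_\chi)\to \operatorname{Hom}_{\pi_1Y}(\mathcal N,\Bbbk_\chi).
\]
An equivariant homomorphism on $\mathcal N$ is determined by its values on $c$ normal generators. So the labels of $\chi$ on $Y$ and on $Y'$ both lie between $\dim H^1(\pi;\Bbbk_\chi)$ and $\dim H^1(\pi;\Bbbk_\chi)+c$.
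\end{proof}

\begin{definition}
A \emph{correspondence} from $H^1(Y)$ to $H^1(Y')$ is a linear isomorphism between a subspace of the first and a subspace of the second. It has \emph{codimension at most $k$} if both subspaces do, and \emph{error at most $\eps$} if it changes labels by at most $\eps$.
\end{definition}

Correspondences can be inverted, and composed as partially defined maps. Codimension and error are subadditive under composition. Write $\Sigma_q(K)$ for the $q$-fold cyclic branched cover of a knot $K$. Applying Lemma \ref{lem:replace} to the double branched covers of the tangles in $\mathcal O$, or to solid tori, refines Wendt's bound \cite{Wendt} as follows.

\begin{corollary}\label{cor:corr}
For each local unknotting operation there is an integer $c$ such that, whenever $d(K,K')\le k$ in $\KO$, there is a correspondence from $H^1(\Sigma_2(K))$ to $H^1(\Sigma_2(K'))$ of codimension and error at most $ck$. The same holds for $H^1(Y)$ and $H^1(Y')$ when $d(Y,Y')\le k$ in $\mathcal B$. \qed
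\end{corollary}

\subsection{Infection}\label{sub:infection}
For $w\ge0$, let $E_w$ be the exterior of $\#^wT(2,p)$.

We need a two-string analogue. The \emph{plat closure} of a two-string link in $D^2\times[0,1]$ joins the two top ends by a cap and the two bottom ends by a cup. As $T(2,p)$ is a two-bridge knot, it is the plat closure of a rational tangle. The strings of this tangle are unknotted and run from bottom to top. Adding half twists at the top does not change the plat closure. So there is a pure string link $\sigma$ with unknotted strings, linking number zero and plat closure $T(2,p)$. Let $E'_w$ be the exterior of the $w$-fold stack $\sigma^w$, whose plat closure is $\#^wT(2,p)$.

A class in $H^1(E_w)$ or $H^1(E'_w)$ is specified by its values on the meridians. Put $\theta(0)=0$, and $\theta(s)=1$ for nonzero $s\in\F_p$.

\begin{lemma}\label{lem:theta}
The class $s$ on $E_w$ has label $w\theta(s)+O(1)$ as $w\to\infty$. The class $(s_1,s_2)$ on $E'_w$ has label $w\theta'(s_1,s_2)+O(1)$, for a function $\theta'\colon\F_p^2\to[0,\infty)$ with
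\[
\theta'(s,0)=\theta'(0,s)=0\quad\text{for all }s,\qquad \theta'(1,-1)>0.
\]
\end{lemma}

\begin{proof}
The Alexander module of $\#^wT(2,p)$ is a sum of $w$ cyclic modules, each of order $1+t+\dots+t^{p-1}$ modulo 2. This polynomial vanishes at $\zeta^s$ for $s\ne0$, so the label is then $w$. For $s=0$ it is 1.

Let $b_w$ be the label of $(s_1,s_2)$ on $E'_w$. Since $E'_{v+w}$ is the union of $E'_v$ and $E'_w$ along a pair of pants, the Mayer--Vietoris sequence bounds $|b_{v+w}-b_v-b_w|$ uniformly. Hence $b_w=w\theta'+O(1)$ for some $\theta'\ge0$.

If $s_1=0$, the class extends over the 2-handle that fills in the first string. The result is a solid torus, and a 2-handle changes the label by at most one. So $b_w\le2$, and the same holds if $s_2=0$. The class $(1,-1)$ extends over a 2-handle attached along $\partial D^2\times\{1/2\}$. The result is the exterior $E_w$ of the plat closure, so $b_w\ge w$.
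\end{proof}

A \emph{single site} for a knot $K$ is a disk $D\subset S^3$ transverse to $K$, with a smaller disk $D_1\subset\operatorname{int}D$ whose interior contains $K\cap D$. A \emph{double site} has instead two disjoint smaller disks $D_1,D_2$ whose interiors together contain $K\cap D$. The \emph{body} of the site is a thin product neighborhood of $D\setminus\bigcup\operatorname{int}D_i$. It is a copy of $E_0$ or $E_0'$, with meridians $\partial D_i$.

\emph{Infection with weight $w$} replaces the body by $E_w$ or $E_w'$, using the zero framings to identify the boundaries. The thickened disk $D$ remains a ball, so we obtain a new knot in $S^3$. It arises by tying the strands through the $D_i$ into $\#^wT(2,p)$ or $\sigma^w$; compare \cite{CFT}. We infect along finitely many disjoint sites at once, and use two observations.
\begin{itemize}
\item[(I1)] A move in a ball that misses all the bodies is still a move after infection.
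\item[(I2)] If $K$ misses $D_1$ or $D_2$ at a double site, that site may be discarded without changing the infected knot. Indeed, each string of $\sigma^w$ is unknotted and zero-framed.
\end{itemize}

Suppose that every $\partial D_i$ has linking number with $K$ divisible by $q$. Then each body has $q$ disjoint lifts to $\Sigma_q(K)$. The cover $\Sigma_q(K^*)$ of the infected knot is obtained by replacing all these lifts. The map $H_1(\partial E_w)\to H_1(E_w)$ is onto and its kernel does not depend on $w$. The same holds for $E'_w$, since $\sigma$ has linking number zero. So $H^1(\Sigma_q(K))$ and $H^1(\Sigma_q(K^*))$ restrict isomorphically to the same space of classes on the complement of the lifted bodies. We identify them in this way.

For the $j$-th site, let $\theta_j(\chi)$ be the sum, over the $q$ lifts of its body, of $\theta$ or $\theta'$ evaluated on the restriction of $\chi$. If this site has weight $w_j$, then Lemma \ref{lem:theta} and the Mayer--Vietoris sequence show that the labels on $\Sigma_q(K^*)$ satisfy
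\begin{equation}\label{eq:label}
\Big|\,b(\chi)-\sum_jw_j\theta_j(\chi)\Big|\le\eps_0.
\end{equation}
The constant $\eps_0$ depends on $K$, $p$, $q$ and the sites, but \emph{not on the weights}. This lets us choose the weights last, using the following lemma.

\begin{lemma}\label{lem:weights}
Given a finite set $\Theta\subset\mathbb R$, an integer $k$ and a number $\eps$, there are positive integers $w_1,\dots,w_k$ such that any $x,y\in\Theta^k$ with $|\sum_j w_j(x_j-y_j)|\le\eps$ are equal.
\end{lemma}

\begin{proof}
Take $w_j=M^j$ for a large integer $M$, and consider the largest $j$ with $x_j\neq y_j$.
\end{proof}

\section{Trapped Loops in Knot Graphs}\label{sec:loops}

This section proves the following proposition, from which Theorems \ref{thm:coarse} and \ref{thm:iso} are deduced in Section \ref{sec:proofs}. We write $\alpha^2$ for a closed path $\alpha$ traversed twice.

\begin{proposition}\label{prop:trap}
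Let $G$ be $\mathcal B$, or $\KO$ for a local unknotting operation $\mathcal O$. For every $C$ there are $\ell\ge2$ and $\ell'\ge1$ with the following property. For every $R$ there exist a closed edge path $\alpha$ of length $\ell$ in $G$, and an edge path $\beta$ of length $\ell'$ starting at its base point, such that no $C$-diagram $\X$ with at most $R$ edges contains all of the following:
\begin{itemize}
\item[(i)] a simple closed path $\hat\alpha$, based at a vertex $v$, that traces $\alpha^2$;
\item[(ii)] a simple path $\hat\beta$ from $v$ that traces $\beta$ and shares no edge with $\hat\alpha$;
\item[(iii)] a closed path $\gamma$ of length at most $2\ell$ with $\hat\alpha=\hat\beta\gamma\hat\beta^{-1}$ in $\pi_1(\X,v)$.
\end{itemize}
\end{proposition}

We treat $\KO$ and explain the case of $\mathcal B$ at the end.

\subsection{A family of knots with cyclic symmetry}\label{sub:family}
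Let $Z$ range over the finitely many double branched covers of tangles in $\mathcal O$. Choose the odd prime $p$ so that no group $H_1(Z,\partial Z;\Z)$ has $p$-torsion. Suppose that one of these tangles occurs in a knot $K$, and write $\Sigma_2(K)=X\cup Z$. Then $H_1(Z,\partial Z;\Z)=H_1(\Sigma_2(K),X;\Z)$ is a quotient of the finite group $H_1(\Sigma_2(K);\Z)$. Its order is therefore finite and prime to $p$, and $H^1(\Sigma_2(K))$ injects into $H^1(X)$.

Along a path from $T(2,p)$ to $U$, some move changes $\dim H^1(\Sigma_2)$. We thus have knots $P_0,P_1$ that differ by a move in a ball $B$, and subspaces
\[
I_i=H^1(\Sigma_2(P_i))\subset I=H^1(X),\qquad \dim I_1>\dim I_0,
\]
where $X$ is the double branched cover of the complement of $B$.

Let $m\ge1$, let $N$ be an odd prime, and put $\Omega=\Z_N\times\{1,\dots,m\}$. Place small disjoint balls indexed by $\Omega$ along a round circle, so that a rotation $h$ of order $N$ permutes them by $h(i,j)=(i+1,j)$. For $S\subset\Omega$, tie $P_1$ into the balls indexed by $S$ and $P_0$ into the others, equivariantly. The resulting knots $K^0_S$ all agree outside $mN$ copies of $B$, and $hK_S^0=K^0_{hS}$.

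Let $\hat X$ be the double branched cover of the complement of these copies of $B$. It is a connected sum of $mN$ copies of $X$. Since $N$ is odd, $h$ has a lift of order $N$, which we also call $h$. We identify $H^1(\hat X)$ with $I^\Omega$ so that $h$ permutes the coordinates. Then $H^1(\Sigma_2(K^0_S))$ is the subspace
\[
V_S=\bigoplus_{\omega\in S}I_1\oplus\bigoplus_{\omega\notin S}I_0\ \subset\ I^\Omega .
\]
Note that $\dim V_S\ge|S|$ and $h^kV_S=V_{h^kS}$. Since $I_1\not\subset I_0$, we also have:
\begin{equation}\label{eq:codim}
\text{if $W\subset V_S$ and $h^kW\subset V_S$, then }\ \dim V_S-\dim W\ge|h^kS\setminus S|.
\end{equation}

Represent each $\lambda\in H_1(\hat X)$ by a loop that misses the branch set. Its projection is a product of an even number of meridians in the complement of the knot and the copies of $B$. It is therefore homotopic there to the boundary of a disk made of small meridian disks joined by thin bands. Use this disk and its images under $h$ as single sites. Each lies in a thin neighborhood of a tree, so by general position we may take all the sites, for all $\lambda$, to be disjoint.

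Give the same weight $w_\lambda$ to the $N$ sites coming from $\lambda$, and let $K_S$ be the result of infecting $K^0_S$. Then $K_{hS}$ and $K_S$ are the same knot type. By (I1), adding one element to $S$ changes $K_S$ by an $\mathcal O$-move.

The deck involution acts by $-1$ on each $V_S$. So a class in $V_S$ vanishes on one lift of a body exactly when it vanishes on the other. Thus \eqref{eq:label} gives, for all $S$ and all $\chi\in V_S=H^1(\Sigma_2(K_S))$,
\begin{equation}\label{eq:label2}
\Big|\,b(\chi)-2\sum_\lambda w_\lambda f_\lambda(\chi)\Big|\le\eps_0,\qquad f_\lambda(\chi)=\#\{k\in\Z_N : \langle h^k\chi,\lambda\rangle\ne0\},
\end{equation}
with $\eps_0$ independent of $S$ and of the weights. Put $\nu=m\dim I+2\log_p(pN)$.

\begin{lemma}\label{lem:rigid}
Given $\eps$, the weights can be chosen so that the following holds for all $S$. Every correspondence $g$ from $V_S$ to itself, with error at most $\eps$ and with domain of dimension greater than $\nu$, is a restriction of $sh^k$ for a unique pair $(s,k)\in\F_p^\times\times\Z_N$.
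\end{lemma}

\begin{proof}
Let $W$ be the domain. By \eqref{eq:label2} and Lemma \ref{lem:weights}, applied with the bound $\eps+2\eps_0$, we can choose weights which force $f_\lambda(g\chi)=f_\lambda(\chi)$ for all $\lambda$ and all $\chi\in W$. Now
\[
p\,(N-f_\lambda(\chi))=\sum_{s\in\F_p}\sum_{k\in\Z_N}\exp\big(2\pi i\langle sh^k\chi,\lambda\rangle/p\big).
\]
As a function of $\lambda$, this is the Fourier transform of the multiset $\{sh^k\chi\}_{s,k}$. Hence $\chi$ and $g\chi$ give the same multiset, and $g\chi=sh^k\chi$ for some $s\ne0$ and some $k$.

So $W$ is covered by the subspaces $W_{s,k}=\{\chi\in W: g\chi=sh^k\chi\}$, of which there are fewer than $pN$. For $k\neq0$, the map $h^k$ has only $m$ orbits on $\Omega$, because $N$ is prime. Its eigenspaces thus have dimension at most $m\dim I$. It follows that two of the $W_{s,k}$ with different indices share at most $p^{m\dim I}$ points.

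One of them has at least $|W|/pN>pN\cdot p^{m\dim I}$ points. If it were a proper subspace of $W$, a nontrivial coset of it would be covered by the others. Each of these meets the coset in at most $p^{m\dim I}$ points, a contradiction. So $W=W_{s,k}$, and the bound on intersections gives uniqueness.
\end{proof}

\subsection{Monodromy}

\begin{proof}[Proof of Proposition \ref{prop:trap}]
Let $c$ be as in Corollary \ref{cor:corr}, enlarged so that $c\ge\dim I$. Given $C$, set
\[
m=14cC,\qquad \ell=2m,\qquad \ell'=2cC\ell+1.
\]
Given $R$, put $n_0=2R+2\ell+2\ell'+4$. Let $N$ be a prime greater than $(2R+1)n_0$ and $10\ell'+5$, and set
\[
S=\{1,\dots,\tfrac{N-1}2\}\times\{1,\dots,m\},\qquad S'=S\setminus\{(5i,1):1\le i\le \ell'\}.
\]
Since $|S|=7cC(N-1)$, we may take $N$ so large that
\begin{equation}\label{eq:big}
|S'|-6cCN>\nu .
\end{equation}
Put $\eps_1=\max(cC,2\eps_0)$, and choose the weights by Lemma \ref{lem:rigid} with $\eps=6N\eps_1$.

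The sets $S$ and $hS$ differ in $2m$ elements. Changing these one at a time gives a path $\alpha$ of length $\ell$ from $K_S$ to $K_{hS}$, which is a closed path in $\KO$. Deleting elements one at a time gives a path $\beta$ of length $\ell'$ from $K_S$ to $K_{S'}$. Suppose that a diagram $\X$ as in the statement exists.

\smallskip
\emph{Step 1: correspondences along edges.} Fix a representative knot at each vertex of $\X$. Along $\hat\beta$ use the knots $K_T$ that define $\beta$. Along $\hat\alpha$ use those that define $\alpha$, followed by their images under $h$, so that $T$ runs from $S$ to $h^2S$.

To each edge of $\hat\alpha$ or $\hat\beta$, going from $T$ to $T'$, assign the identity map of $V_T\cap V_{T'}$. On the last edge of $\hat\alpha$, follow this by $h^{-2}\colon V_{h^2S}\to V_S$, so as to return to the space at $v$. These correspondences have codimension at most $c$, and error at most $2\eps_0$ by \eqref{eq:label2}. To every other edge assign a correspondence from Corollary \ref{cor:corr}. Reversed edges receive the inverse correspondences.

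An edge path of length $n$ now determines a correspondence of codimension at most $cCn$ and error at most $n\eps_1$.

\smallskip
\emph{Step 2: a cochain.} Let $\rho$ be a closed path at $v$ of length at most $6N$. By \eqref{eq:big} and Lemma \ref{lem:rigid}, its correspondence is a restriction of a unique $sh^k$. Put $\mu(\rho)=k\in\Z_N$. By uniqueness, $\mu(\rho\rho')=\mu(\rho)+\mu(\rho')$ whenever $\rho\rho'$ has length at most $6N$. Cancelling a backtrack only enlarges the domain of the correspondence, so it does not change $\mu$.

Choose a spanning tree of $\X$. For an oriented edge $\eta$, let $\rho_\eta$ be the loop that runs from $v$ to $\eta$ in the tree, crosses $\eta$, and returns in the tree. It has length at most $2R+1$. Define a $\Z_N$-valued cochain by $\bar\mu(\eta)=\mu(\rho_\eta)$. A closed path $\rho=\eta_1\cdots\eta_n$ at $v$ with $n\le n_0$ arises by cancelling backtracks in $\rho_{\eta_1}\cdots\rho_{\eta_n}$, which has length less than $N$. So $\bar\mu(\rho)=\mu(\rho)$ for such paths.

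\smallskip
\emph{Step 3: $\bar\mu$ is a cocycle.} Let $\partial$ be the boundary of a face, and let $\tau$ be the path in the tree from $v$ to its base point. Suppose that $k=\bar\mu(\partial)=\mu(\tau\partial\tau^{-1})$ is nonzero. As $4N+4R\le6N$, induction on $j$ gives $\mu(\tau\partial^j\tau^{-1})=jk$ for $0<j<N$. Choose $j$ with $jk=(N-1)/2$ in $\Z_N$. Then $h^{(N-1)/2}$ maps a subspace of codimension at most $6cCN$ in $V_S$ into $V_S$. But $h^{(N-1)/2}S$ is disjoint from $S$. So \eqref{eq:codim} gives $|S|\le6cCN$, contrary to \eqref{eq:big}.

\smallskip
\emph{Step 4: the contradiction.} By construction $\mu(\hat\alpha)=-2$. Steps 2 and 3 then give $\mu(\hat\beta\gamma\hat\beta^{-1})=-2$. The correspondence of $\gamma$ goes from $V_{S'}$ to itself and has codimension at most $2cC\ell<\ell'$. By \eqref{eq:big} and Lemma \ref{lem:rigid}, it is a restriction of some $sh^k$. The correspondence of $\hat\beta$ is a restriction of the identity, so $k=-2$. Now \eqref{eq:codim} gives $|h^{-2}S'\setminus S'|<\ell'$. However, this set contains the $\ell'$ points $(5i,1)=h^{-2}(5i+2,1)$. This proves the proposition for $\KO$.

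\smallskip
For $\mathcal B$, carry out Section \ref{sub:family} for the crossing change, and replace each $K_T$ by the manifold $\Sigma_2(K_T)$. A crossing change lifts to a Dehn surgery \cite{Montesinos}, so $\alpha$ and $\beta$ become paths in $\mathcal B$. About the remaining vertices of $\X$ we used only Corollary \ref{cor:corr}, so the proof is unchanged.
\end{proof}

\section{Translations of the Gordian Graph}\label{sec:translations}

In this section $d$ is the Gordian distance. The next definition records the properties of connected sum that can be expressed in terms of the graph alone. It allows two values because the vertices are unoriented.

\begin{definition}\label{def:translation}
A \emph{translation} of $\KX$ assigns to each knot $x$ a set $F(x)$ of one or two knots at distance at most one from $x$, subject to the following condition. For all knots $x,y$ and every $x'\in F(x)$, there is $y'\in F(y)$ with $d(x',y')\le d(x,y)$.
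\end{definition}

Let $J$ be an oriented knot with $u(J)=1$. By \eqref{eq:sum}, the connected sums of $J$ with the two orientations of $x$ define a translation $F_J$, and $F_J(U)=\{J\}$. The conjugate of a translation by an isometry is again a translation.

Fix a prime $p\ge5$ and an element $a\in\F_p\setminus\{0,1,-1\}$. Let $r(K)$ be the dimension of the $\F_p$-vector space obtained from the Alexander module of $K$ by reducing modulo $p$ and setting $t=a$. Thus $r(K)>0$ exactly when $\Delta_K(a)=0$.

\begin{proposition}\label{prop:translation}
For every translation $F$ and every knot $K$, some $K'\in F(K)$ has $r(K')\ge r(K)$.
\end{proposition}

\subsection{An order on knots}
Put $q=p-1$. For an oriented knot $K$, let $V^+(K)$ and $V^-(K)$ be the eigenspaces for $a$ and $a^{-1}$ of the deck generator on $H^1(\Sigma_q(K))$. The group $H_1(\Sigma_q(K);\Z)$ is the Alexander module modulo $t^q-1$, and the Alexander module has a Hermitian presentation matrix. So both eigenspaces have dimension $r(K)$. Reversing $K$ interchanges them.

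\begin{lemma}\label{lem:step}
A crossing change from $K$ to $K'$ gives, for each sign, an isomorphism between subspaces of codimension at most one in $V^\pm(K)$ and $V^\pm(K')$. It changes labels by at most $p$.
\end{lemma}

\begin{proof}
The preimage $Z$ of the ball containing the crossing consists of two balls joined by $q$ one-handles, which the deck group permutes cyclically. So $\pi_1Z$ has rank $q-1$, and each eigenspace in $H^1(Z)$ has dimension at most one. Apply Lemma \ref{lem:replace}, whose isomorphism is equivariant.
\end{proof}

In particular $|r(K)-r(K')|\le d(K,K')$. Define a partial order on knots by
\[
K\le K'\quad\Longleftrightarrow\quad d(K,K')=r(K')-r(K).
\]
If $K\le K'$, then each step of a geodesic from $K$ to $K'$ raises $r$ by one. At each step, the subspace in Lemma \ref{lem:step} is therefore all of the smaller eigenspace. Carrying an orientation along the geodesic, we obtain injections
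\begin{equation}\label{eq:inject}
V^\pm(K)\hookrightarrow V^\pm(K')\quad\text{that change labels by at most }p\,d(K,K').
\end{equation}

\begin{lemma}\label{lem:surgery}
Suppose that $r(K)\ge1$, and let $n=\max(u(K),2)$.
\begin{itemize}
\item[(i)] Some neighbor $K'$ of $K$ has $r(K')=r(K)-1$.
\item[(ii)] There is a knot $L\ge K$ with $r(L)=u(L)=n$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the surgery description of the Alexander module \cite{Levine}, \cite[Chapter 7]{Rolfsen}. The knot $K$ arises from $U$ by $\pm1$-surgery on the boundaries of $n$ disjoint crossing disks. Each disk consists of two oppositely oriented meridian disks of $U$ joined by a thin band. The equivariant linking matrix $A(t)$ of their boundaries, in the infinite cyclic cover of $S^3\setminus U$, presents the Alexander module of $K$. So $A(a)$ has rank $n-r(K)$.

Add $s$ new crossing disks with framing $+1$, trivially placed in small balls, so that surgery on them alone does not change $U$. Push a finger out of an old band and clasp it around a new band. This alters the isotopy class of neither the old family nor the new family. The two sides of a band are oppositely oriented and lift to adjacent sheets. So the corresponding equivariant linking number changes by $\pm t^k(1-t)(1-t^{-1})$. The handedness of the clasp and the winding of the finger around $U$ let us choose the sign and $k$ freely. We can therefore realize the linking matrix
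\[
\begin{pmatrix}A(t)&M(t)\\ M(t^{-1})^T&\mathrm{Id}_s\end{pmatrix}
\]
for any $n\times s$ matrix $M$ with entries in $(1-t)^2\Z[t^{\pm1}]$.

The resulting knot $K_M$ satisfies $d(K,K_M)\le s$. Performing the new surgeries first shows that $u(K_M)\le n$. The Alexander module of $K_M$ is presented by $A(t)-M(t)M(t^{-1})^T$.

As $1$, $a$ and $a^{-1}$ are distinct, $M(a)$ and $M(a^{-1})$ can be prescribed independently. Hence $M(a)M(a^{-1})^T$ can be any matrix over $\F_p$ of rank at most $s$. For (i), take $s=1$ and raise the rank of the singular matrix $A(a)$. For (ii), take $s=n-r(K)$ and make the presentation matrix vanish at $a$.
\end{proof}

\subsection{Knots indexed by a Latin square}\label{sub:latin}
Fix an oriented knot $L$ with $r(L)=u(L)=n\ge2$. A \emph{cell} is a ball with two spanning arcs: an arc $\kappa_1$ knotted as $L$, and an unknotted arc $\kappa_0$. The two arcs agree outside $n$ small balls, in each of which they differ by a crossing change. Enlarge these crossing balls slightly. In each enlarged ball take a properly embedded disk $\delta$ that separates the two strands of $\kappa_0$ and is transverse to $\kappa_1$.

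The curves $\partial\delta$ have linking number zero with $L$, and their lifts generate $H_1(\Sigma_q(L))$. To see this, let $\pi$ be the fundamental group of the complement of $L$ and the crossing balls. It maps onto the group of $L$. Killing the curves $\partial\delta$ in $\pi$ gives the group $\Z$ of the unknot. So these curves normally generate the commutator subgroup of the group of $L$, and hence generate its Alexander module.

\smallskip
\emph{The model.} Place three cells on a round circle, symmetrically under a rotation of order three. Using $\kappa_1$ in each gives the knot $B^0=L\#L\#L$. The homology and cohomology of $\Sigma_q(B^0)$ have one summand for each cell.

Choose one of the three cells, a homology class $\lambda_1$ in its summand, and a class $\lambda_2$ in the sum of the other two summands. We associate a double site to this choice. The disk $D_1$ is a band sum of parallel copies of the disks $\delta$ in the chosen cell. The disk $D_2$ is a band sum of such copies from the other two cells, and one more band joins $D_1$ to $D_2$. All bands avoid the knot and the enlarged balls. By letting them wind suitably around the knot, we arrange that the meridians of one lift of the body represent $\lambda_1$ and $\lambda_2$.

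Let $\mathcal S$ be a disjoint family consisting of one such site for each choice. The bodies miss the crossing balls. By (I2):
\begin{itemize}
\item[($*$)] If $\kappa_1$ is replaced by $\kappa_0$ in at least two of the three cells, then all the sites in $\mathcal S$ may be discarded.
\end{itemize}

Let $\Gamma$ be the finite group of automorphisms of $V^+(B^0)=V^+(L)^3$ generated by the cyclic permutation and by multiplication of one summand by $a$. Every element of $\Gamma$ is induced by a lift of a homeomorphism of the model that preserves the orientations of $S^3$ and of the circle, and takes cells to cells by the standard identifications. For the permutation, use the rotation. For the multiplication, use a full twist about the knot in a collar $S^2\times[0,1]$ just outside a cell. Its lift which is the identity on the outside is a deck generator over that cell. Fix such a homeomorphism and lift for each element of $\Gamma$.

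Every orbit of $\Gamma$ on the hyperplanes of $V^+(B^0)$ has at least three elements. Indeed, if the defining functional is nonzero on just one summand, apply the permutation. Otherwise multiply one summand on which it is nonzero by $1$, $a$ and $a^2$.

\smallskip
\emph{Placements.} Choose an integer $N$ with
\begin{equation}\label{eq:N}
3Np^n(2/3)^{N/3}<1/2.
\end{equation}
Place $3N$ cells indexed by $\{1,2,3\}\times\Z_N$ on a circle, in three consecutive groups according to the first index. Let $T^0=\#^{3N}L$ be the resulting knot. A \emph{triple} is a set of cells
\[
e=\{(1,x),(2,y),(3,z)\}\quad\text{with}\quad x+y+z=0.
\]
Each cell lies in $N$ triples. Two cells from different groups lie in exactly one triple.

A \emph{placement} is a choice of $\gamma_e\in\Gamma$ for each triple $e$. Given one, we move $\mathcal S$ by the homeomorphism for $\gamma_e$, and then by a fixed orientation-preserving identification of the model with the circle and the three cells of $e$. We choose this identification so that the other cells correspond to balls too small to meet any of the finitely many moved copies of $\mathcal S$. By using different parallel copies of the disks $\delta$, and putting the thin bands in general position, we make the sites from all the triples disjoint. Fix these choices for each of the finitely many placements.

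For each $e$ we obtain an equivariant injection
\[
\iota_e\colon H^1(\Sigma_q(B^0))\to H^1(\Sigma_q(T^0))
\]
onto the summands indexed by $e$. On $V^+(B^0)$, it is $\gamma_e$ followed by an injection that does not depend on the placement.

\smallskip
\emph{The knots $B_e$ and $T$.} Assign a weight to each pair consisting of a triple and a site of $\mathcal S$. Let $B_e$ be the result of infecting $B^0$ with the weights that belong to $e$. Let $T$ be the result of infecting $T^0$ along all its sites. The knot $T$ depends on the placement, but \emph{the knots $B_e$ do not}.

Replace $\kappa_1$ by $\kappa_0$ in all cells outside $e$. By (I1) this takes $(3N-3)n$ crossing changes. By ($*$) it turns $T$ into $B_e$, since every other triple meets $e$ in at most one cell. A further $2n$ crossing changes turn $B_e$ into $L$. Infection preserves $r$, so $r(T)=3Nn$ and $r(B_e)=3n$. Hence
\begin{equation}\label{eq:chain}
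L\le B_e\le T.
\end{equation}

Let $j$ run over all the sites of $T^0$. If $j$ belongs to a triple other than $e$, then $\theta_j$ vanishes on the image of $\iota_e$, by Lemma \ref{lem:theta}. So by \eqref{eq:label}, the label of a class $\xi$ on $\Sigma_q(T)$ is within $\eps_0$ of $\sum_j w_j\theta_j(\xi)$, and the label of a class $\chi$ on $\Sigma_q(B_e)$ is within $\eps_0$ of $\sum_j w_j\theta_j(\iota_e\chi)$. We take one constant $\eps_0$ that works for all placements. The values of the $\theta_j$ lie in the finite set of sums of $q$ values of $\theta'$.

Put $\eps_1=p(3Nn+2)$. Fix the weights, and with them the knots $B_e$, by applying Lemma \ref{lem:weights} with $\eps=\eps_1+2\eps_0$.

\begin{lemma}\label{lem:unique}
For any placement, let $W$ be a hyperplane of $V^+(B_e)$ or of $V^-(B_e)$. Let $g\colon W\to V^+(T)$ be a linear map that changes labels by at most $\eps_1$. Then $g(W)=\iota_e(W)$. In particular, $W\subset V^+(B_e)$.
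\end{lemma}

\begin{proof}
Say that the site $j$ is \emph{on} for a class $\xi$ if $\theta_j(\xi)>0$. Suppose that $\xi$ is an eigenvector of the deck group, and consider the site associated with $(\lambda_1,\lambda_2)$. By Lemma \ref{lem:theta}, it is not on if $\xi(\lambda_1)=0$ or $\xi(\lambda_2)=0$. It is on if $\xi(\lambda_1)=1$ and $\xi(\lambda_2)=-1$. In particular, some site of a triple is on exactly when $\xi$ is nonzero on at least two cells of that triple.

Let $\chi\in W$ have three nonzero components, and put $\xi=\iota_e\chi$ and $\xi'=g\chi$. By the choice of weights, the same sites are on for $\xi$ and for $\xi'$. So $\xi'$ is nonzero on at least two cells of $e$, and on at most one cell of any other triple. Any cell outside $e$ lies in a common triple with one of those two cells. Hence $\xi'$ is supported on $e$.

Split $e$ into one cell and a pair. Some site of this type is on for $\xi$, so $\xi'$ is nonzero both on the cell and on the pair. Suppose that $\xi'$ were not a multiple of $\xi$ on the pair. We could then choose $\lambda_2$ with $\xi(\lambda_2)=0$ and $\xi'(\lambda_2)=-1$, and $\lambda_1$ with $\xi'(\lambda_1)=1$. This site would be on for $\xi'$ but not for $\xi$. Thus $\xi'$ is a nonzero multiple of $\xi$ on each of the three pairs, and so $g\chi\in\F_p^\times\,\iota_e\chi$.

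It remains to see that such classes $\chi$ span $W$. Since $n\ge2$, each of the three components vanishes only on a proper subspace of $W$. A vector space over $\F_p$, with $p\ge5$, is not a union of four proper subspaces. So the complement of these three subspaces spans $W$.
\end{proof}

\begin{lemma}\label{lem:random}
For each triple $e$, let $\mathcal W_e$ be a set of at most two hyperplanes of $V^+(B_e)$. Then there is a placement with the following property. For every hyperplane $H$ of $V^+(T)$, there is a triple $e$ such that $H$ contains none of the spaces $\iota_e(W)$ with $W\in\mathcal W_e$.
\end{lemma}

\begin{proof}
For all placements, $V^+(T)=V^+(T^0)=V^+(L)^{3N}$. Choose the $\gamma_e$ independently and uniformly at random. Let $H=\ker\omega$, where the functional $\omega$ is nonzero on exactly $s\ge1$ summands. At least $Ns/3$ triples contain one of these cells. For each such triple $e$, the space $H$ meets the sum of the summands of $e$ in a hyperplane. As the orbits of $\Gamma$ have at least three elements, this hyperplane equals $\iota_e(W)$ for some $W\in\mathcal W_e$ with probability at most $2/3$.

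There are at most $(3Np^n)^s$ such functionals. So the probability that the property fails is at most
\[
\sum_{s\ge1}\big(3Np^n(2/3)^{N/3}\big)^s,
\]
which is less than one by \eqref{eq:N}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:translation}}
Suppose that every $K'\in F(K)$ has $r(K')=r(K)-1$. Let $x\ge K$ and $x'\in F(x)$. Some $K'\in F(K)$ has $d(x',K')\le d(x,K)=r(x)-r(K)$, so $r(x')\le r(x)-1$. Since $d(x,x')\le1$, we conclude that
\begin{equation}\label{eq:drop}
r(x')=r(x)-1\ \text{ and }\ x'\le x\qquad\text{whenever } x\ge K\text{ and }x'\in F(x).
\end{equation}

Take $L\ge K$ from Lemma \ref{lem:surgery}(ii), and construct the knots $B_e$ as in Section \ref{sub:latin}. By \eqref{eq:chain} they satisfy $B_e\ge K$. For each $B'\in F(B_e)$, fix a crossing change from $B'$ to $B_e$. It orients $B'$. By \eqref{eq:inject} and \eqref{eq:drop}, it identifies $V^\pm(B')$ with hyperplanes $W^\pm(B')\subset V^\pm(B_e)$.

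Choose the placement by Lemma \ref{lem:random}, with $\mathcal W_e=\{W^+(B'):B'\in F(B_e)\}$. This determines $T\ge K$. Pick $T'\in F(T)$. As before, a crossing change orients $T'$ and identifies $V^+(T')$ with a hyperplane $H\subset V^+(T)$.

Let $e$ be any triple. Since $F$ is a translation, some $B'\in F(B_e)$ satisfies
\[
d(B',T')\le d(B_e,T)=r(T)-r(B_e)=r(T')-r(B').
\]
Thus $B'\le T'$. Carry the orientation of $T'$ along a geodesic to $B'$. The result may be either orientation of $B'$, so \eqref{eq:inject} embeds one of $V^+(B')$ and $V^-(B')$ in $V^+(T')$. We obtain a linear map
\[
g\colon W^\pm(B')\longrightarrow H\subset V^+(T)
\]
that changes labels by at most $p(d(B',T')+2)\le\eps_1$. By Lemma \ref{lem:unique}, the sign is $+$ and $\iota_e(W^+(B'))\subset H$. This holds for every triple $e$, contrary to the choice of the placement. \qed

\section{Homogeneity and Isoperimetry in Knot Graphs}\label{sec:proofs}

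We now deduce the results of the introduction. Theorem \ref{thm:coarse} is first restated in greater generality.

\subsection{Proof of Theorem \ref{thm:coarse}}
Call a metric space \emph{cobounded} if all its points lie within a fixed distance of one orbit of its isometry group. Homogeneous spaces are cobounded, and so are connected graphs with finitely many orbits of vertices.

\begin{theorem}
Let $G$ be $\mathcal B$, or $\KO$ for a local unknotting operation $\mathcal O$. Then $G$ is not quasi-isometric to a cobounded metric space.
\end{theorem}

\begin{proof}
We use the notation for knots; for $\mathcal B$, read $S^3$ for $U$. Suppose that $G$ is quasi-isometric to a cobounded space. Conjugate the isometries of that space by the quasi-isometry. We obtain an integer $k$ with the following property. For every vertex $x$ there are $k$-Lipschitz maps $\phi,\psi\colon G\to G$ with
\[
d(\psi(x),U)\le k,\qquad d(\phi\psi(y),y)\le k\quad\text{for all }y.
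\]
Apply Proposition \ref{prop:trap} with $C=3k^2+2k$, and then with $R=2\ell(2\ell'+1)$. Write $\alpha^2=(x_i)_{i\in\Z_{2\ell}}$ and $\beta=(y_j)_{0\le j\le\ell'}$. Take $\phi$ and $\psi$ for the vertex $x=x_0=y_0$.

Orient the knots $\psi(y_j)$ one after another, so that consecutive ones satisfy $d^+\le k$. Do the same for $\psi(x_0),\dots,\psi(x_\ell)$. The last of these is $\psi(x_0)$ or its reverse. On the second lap we repeat or reverse the orientations accordingly, so that the oriented sequence closes up. Put
\[
z_{i,j}=\phi\big(\psi(x_i)\,\#\,\psi(y_j)\big).
\]
By \eqref{eq:sum}, changing one index by one moves $z_{i,j}$ a distance of at most $k^2$. Since $\psi(x)$ is within $k$ of $U$, the same inequality gives
\[
d(z_{i,0},x_i)\le k^2+k,\qquad d(z_{0,j},y_j)\le k^2+k.
\]
Replace each $z_{i,0}$ by $x_i$ and each $z_{0,j}$ by $y_j$. The result is a $C$-diagram on the square grid of the cylinder with vertex set $\Z_{2\ell}\times\{0,\dots,\ell'\}$, which has $R$ edges. The bottom circle traces $\alpha^2$, the vertical path at $i=0$ traces $\beta$, and the top circle has length $2\ell$. This contradicts Proposition \ref{prop:trap}.
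\end{proof}

\subsection{Proofs of Theorem \ref{thm:alex} and Corollary \ref{cor:ua}}
Let $\phi$ be an isometry of $\KX$, and suppose that $K=\phi(U)$ has nontrivial Alexander polynomial. Normalize $\Delta_K$ to be a polynomial with nonzero constant term. A nonconstant integer polynomial has a root modulo infinitely many primes. Choose such a prime $p\ge5$ that does not divide the nonzero integer $\Delta_K(0)\Delta_K(1)\Delta_K(-1)$, and let $a\in\F_p$ be a root. Then $a\ne0,\pm1$ and $r(K)\ge1$.

By Lemma \ref{lem:surgery}(i), $K$ has a neighbor $K'$ with $r(K')<r(K)$. The knot $J=\phi^{-1}(K')$ is adjacent to $U$; orient it arbitrarily. Then $F=\phi\circ F_J\circ\phi^{-1}$ is a translation with $F(K)=\{K'\}$. This contradicts Proposition \ref{prop:translation}, and Theorem \ref{thm:alex} follows.

Now let $K$ be any knot. Applying the theorem to $\phi^{-1}$ gives
\[
u(\phi(K))=d(K,\phi^{-1}(U))\ge u_a(K).
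\]
The signature shows that $T(2,2k+1)$ has $u=u_a=k$. So an isometry can take it to $T(2,2k'+1)$ only if $k'\ge k$, and by symmetry only if $k'=k$. \qed

\subsection{Proof of Theorem \ref{thm:iso}}
Suppose that $\KO$ or $\mathcal B$ satisfies a coarse isoperimetric inequality, with constant $C$ and function $A$. Apply Proposition \ref{prop:trap} with this $C$ and with $R=4A(2\ell)+\ell'$. Then $\alpha^2$ is traced by the boundary of a $C$-diagram which is a disk with at most $4A(2\ell)$ edges. Attach a path tracing $\beta$ at the base point, and let $\gamma$ be the constant path at its end. The resulting diagram is simply connected and has at most $R$ edges, contrary to the proposition. \qed

\subsection{Proof of Theorem \ref{thm:pi1}}
We use the reduction modulo 3 of the linking form. Its use as an obstruction to crossing changes goes back to Lickorish \cite{Lickorish} and Murakami \cite{Murakami}. Take $p=3$. For a knot $K$, define a bilinear form on $H^1(\Sigma_2(K))$ by
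\[
\Phi_K(\chi,\chi')=\langle\chi\smile\operatorname{Bock}(\chi'),[\Sigma_2(K)]\rangle ,
\]
where $\operatorname{Bock}$ is the Bockstein homomorphism. Let $\mathcal H$ be the graph whose vertices are the isomorphism classes of bilinear forms on finite-dimensional $\F_3$-vector spaces. Two forms are adjacent if one is the restriction of the other to a hyperplane. This graph is connected and bipartite.

We claim that adjacent knots have equal or adjacent forms. Their double branched covers are Dehn fillings $X\cup Z$ and $X\cup Z'$ along slopes with intersection number two \cite{Montesinos,Lickorish}. These slopes form a basis of $H_1(\partial X)$. By duality, the image of $H^1(X)$ in $H^1(\partial X)$ is a line. It cannot annihilate both slopes; say that it does not annihilate the meridian of $Z$. Then every class on $X\cup Z$ vanishes on $\partial X$, and hence on $Z$. So Lemma \ref{lem:replace} identifies $H^1(X\cup Z)$ with a subspace of codimension at most one in $H^1(X\cup Z')$. On both sides these classes are pulled back from $X/\partial X$ by maps of degree one, so the identification preserves the form. This proves the claim.

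Since $\mathcal H$ has no triangles, $K\mapsto\Phi_K$ extends to a simplicial map from the Gordian complex to the graph $\mathcal H$.

Let $K_{i,j}$ be the connected sum of $i\ge0$ right-handed trefoils and $j\in\{0,1\}$ left-handed trefoils. These knots form an infinite ladder in $\KX$. The two trefoils have the forms $\langle s\rangle$ and $\langle-s\rangle$, with $s=\pm1$. So the form of $K_{i,j}$ has dimension $i+j$ and discriminant $(-1)^js^{i+j}$. As $-1$ is not a square in $\F_3$, these forms are pairwise non-isomorphic, and the ladder embeds in $\mathcal H$.

A connected graph retracts continuously onto any nonempty connected subgraph. The Gordian complex therefore retracts onto the ladder, whose fundamental group is free of infinite rank. \qed

\medskip
Taking mirror images is an isometry of the Gordian graph, and we know of no other nontrivial one. Our invariants come from solvable quotients of knot groups, so they cannot distinguish the unknot from a knot with trivial Alexander polynomial.

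\begin{question}\label{q:fix}
Does every isometry of the Gordian graph fix the unknot? Is the isometry group generated by the mirror map?
\end{question}

\end{document}
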